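\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lema}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{defe}[subsection]{Definition}
\newtheorem{exam}[subsection]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ub}{\overline U}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
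\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{The non-abelian Torelli theorem for curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an integral projective curve. Suppose that it has geometric genus at least $4$ and arbitrary singularities, or arithmetic genus at least $4$ and planar singularities. We prove that, among such curves, $Y$ is determined by its moduli space of semistable torsion-free sheaves of any rank $r\geq2$ and any degree. It is also determined by the open moduli space of stable vector bundles, and we describe all isomorphisms between the spaces with fixed determinant. The results hold in every characteristic.
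\end{abstract}

\maketitle

\section{Introduction}

Torelli's theorem recovers a smooth projective curve from its polarized Jacobian. In the non-abelian version, the Jacobian is replaced by a moduli space of vector bundles of rank at least two, and no polarization is given. For coprime rank and degree this version is due to Mumford--Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR1}. Kouvidakis and Pantev \cite{KP} treated all degrees and found the automorphisms of the moduli spaces. Other proofs were given by Hwang--Ramanan \cite{HR}, Sun \cite{Sun} and Biswas--G\'omez--Mu\~noz \cite{BGM}. Ghosh, Gong and Lieblich \cite{GGL} have recently obtained results over other fields, with restrictions on the characteristic.

Much less is known for singular curves. In rank one, Caporaso and Viviani \cite{CV} solved the problem for stable curves. In higher rank, Basu and Das \cite{BD} showed that an irreducible curve with one node is determined by its moduli space of Gieseker bundles of coprime rank and degree. They assume that the genus is at least $2$ in rank two and at least $4$ in general. Basu, Dan and Kaur \cite{BDK} proved a rank two result with fixed determinant by Hodge theory. As is pointed out in \cite{BD}, the problem remained open for the other standard compactification, by torsion-free sheaves, even on irreducible nodal curves.

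The moduli space of torsion-free sheaves exists for every integral curve, so it is natural to ask whether it determines the curve whatever the singularities are. In this generality there is no local model of the boundary to work with, and there can be irreducible components which contain no vector bundle. Moreover, the normalization and the points over the singularities no longer determine the curve. One has to find the local rings themselves.

For an integral projective curve $Y$ we write
\[
SU_Y(r,L)\subset U_Y(r,d)\subset \Ub_Y(r,d).
\]
Here $\Ub_Y(r,d)$ is the projective moduli scheme of semistable torsion-free sheaves of rank $r$ and degree $d$, the open subscheme $U_Y(r,d)$ consists of the stable vector bundles, and $SU_Y(r,L)$ consists of those with determinant $L$. Let $\gamma(Y)$ be the arithmetic genus of $Y$ if all its singularities are planar, and the geometric genus of $Y$ otherwise. We call the pair $(Y,r)$ \emph{admissible} if
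\[
r\geq 2\ \text{ and }\ \gamma(Y)\geq4,\qquad\text{or}\qquad r\geq3\ \text{ and }\ \gamma(Y)=3 .
\]
We prove two theorems, over an algebraically closed field of any characteristic.

\begin{thm}\label{A}
Let $(Y,r)$ and $(Y',r')$ be admissible, and let $d,d'$ be any integers. The schemes $\Ub_Y(r,d)$ and $\Ub_{Y'}(r',d')$ are isomorphic if and only if
\[
Y\cong Y',\qquad r=r',\qquad d'\equiv\pm d \pmod r .
\]
\end{thm}

\begin{thm}\label{B}
Let $(Y,r)$ and $(Y',r')$ be admissible.
\begin{enumerate}
\item If $U_Y(r,d)\cong U_{Y'}(r',d')$, then $Y\cong Y'$ and $r=r'$.
\item Let $\Phi:SU_Y(r,L)\to SU_{Y'}(r',L')$ be an isomorphism. Then $r=r'$, and there are an isomorphism $\sigma:Y\to Y'$ and a line bundle $\cA$ on $Y$ such that either $\Phi(E)\cong\sigma_*(E\otimes\cA)$ for all $E$, or $\Phi(E)\cong\sigma_*(E^\vee\otimes\cA)$ for all $E$.
\end{enumerate}
\end{thm}

The varieties in Theorem \ref{B} are smooth, so the singularities of the curve can be read off without any compactification. In particular, the smooth locus of the Gieseker moduli space is $U_Y(r,d)$ by \cite[Proposition 3.2]{BD}. Hence Theorem \ref{B} contains the theorem of Basu and Das, apart from the cases of rank two and genus $2$ or $3$.

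One cannot replace $\gamma$ by the arithmetic genus in Theorem \ref{B}. Example \ref{ex} gives counterexamples of every arithmetic genus $\geq3$. We do not know whether this replacement is possible in Theorem \ref{A}.

The proof has three parts. First, the rational curves of least theta degree through a general sheaf are pencils of elementary modifications at one point of $Y$. We call them lines. At a smooth point they are the Hecke curves of \cite{NR2}. This part adapts Sun's argument \cite{Sun} to torsion-free sheaves, and the idea of proving a Torelli theorem with Hecke curves comes from \cite{HR,Sun}.

Second, every isomorphism of moduli spaces preserves lines. For vector bundles this follows from a formula for the canonical class. For the projective moduli space of a planar curve we use in addition its singular locus. For arbitrary singularities we prove instead that all rational curves in $\Ub_Y(r,d)$ are numerically proportional (Proposition \ref{num}).

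Third, we recover the local rings. The Hecke curves through a bundle $F$ are parametrised by a flag bundle over the smooth locus of $Y$, and this only gives the curve birationally. However, a nilpotent rational endomorphism of $F$ with simple poles, all at smooth points, defines a \emph{closed} chain of Hecke curves. An isomorphism of moduli spaces takes closed chains to closed chains. It therefore remembers which nilpotent endomorphisms are regular at the singular points, and these generate the matrix algebras over the local rings (Proposition \ref{rec}).

\section*{Notations and Conventions}

\begin{itemize}
\item The ground field $k$ is algebraically closed. A curve $Y$ is integral and projective, with function field $K$, smooth locus $Y^{\sm}$ and normalization $\nu:X\to Y$. Its arithmetic genus is $g$, and the genus of $X$ is $\tilde g$. It is \emph{planar} if all its local rings have embedding dimension at most two. Objects attached to $Y'$ carry a prime.
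\item A \emph{sheaf of rank $r$} is coherent and torsion-free. Its degree is $\chi(F)-r\chi(\cO_Y)$. We write $F_x$ for a stalk, $F|_x$ for a fibre and $F_K$ for the generic stalk. A \emph{lattice} in $F_K$ is a coherent subsheaf of the constant sheaf $F_K$ which spans it.
\item A \emph{family} over $T$ is a $T$-flat coherent sheaf $\cF$ on $Y\times T$ with torsion-free fibres $F_t$. The projections are $p:Y\times T\to Y$ and $\pi:Y\times T\to T$. A \emph{twist} of $\cF$ is its tensor product with a line bundle from $T$.
\item Unless stated otherwise, $r\geq2$. Then $(Y,r)$ is admissible exactly when $(r-1)(\gamma(Y)-1)>r$.
\end{itemize}

\section{Basic definitions and results}

\begin{defe}
Let $F$ be a sheaf of rank $r$. For a subsheaf $G$ of rank $s$ with $0<s<r$, put
\[
e(G)=s\chi(F)-r\chi(G).
\]
We call $F$ \emph{semistable}, \emph{stable} or \emph{$(1,1)$-stable} if all such $G$ satisfy $e(G)\geq0$, $e(G)>0$ or $e(G)>r$ respectively.
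\end{defe}

The last notion is from \cite{NR2}; see \cite{ABS} for its use on nodal curves. All three conditions are open in families, and it suffices to test saturated subsheaves.

\subsection{The moduli spaces}\label{facts}
We refer to \cite{Ne,HL}, and to \cite{La} in positive characteristic, for the following facts.
\begin{enumerate}
\item The scheme $\Ub=\Ub_Y(r,d)$ is projective. The stack of stable sheaves is a $\mathbb G_m$-gerbe over an open subscheme $\Ub^s$, whose tangent space at $F$ is $\Ext^1(F,F)$. Two families of stable sheaves with the same classifying morphism are twists of each other.
\item The stack of vector bundles of given rank and degree is smooth and irreducible. Its determinant morphism to $\Pic(Y)$ is smooth with irreducible fibres. Thus $U_Y(r,d)$ and $SU_Y(r,L)$ are smooth and irreducible when non-empty, and the first has dimension $r^2(g-1)+1$.
\item For a family $\cF$ of rank $r$ over a smooth projective curve $T$, put
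\[
\theta(\cF)=-\deg R\pi_*\cF+\frac{\chi(F_t)}{r}\,\deg\bigl(\cF|_{\{x\}\times T}\bigr),\qquad x\in Y^{\sm}.
\]
This is the degree of a $\mathbb Q$-line bundle which is defined over any base, commutes with base change and is unchanged by twists. There is an ample $\mathbb Q$-line bundle $\Theta$ on $\Ub$ which has degree $\theta(\cF)$ on every family of semistable sheaves. Indeed, polarize $Y$ by a multiple of $x$ and let $P$ be the Hilbert polynomial. The polarization of the GIT quotient is $(\det\pi_*\cF(m))^{P(n)}\otimes(\det\pi_*\cF(n))^{-P(m)}$ with $m\gg n\gg0$, and its degree is a positive multiple of $\theta(\cF)$.
\item A morphism $c:\PP^1\to\Ub$ which meets $\Ub^s$ comes from a family of semistable sheaves. Such a family exists at the generic point by Tsen's theorem, and it extends by Langton's theorem \cite[Theorem 2.B.1]{HL}. We write $\theta(c)=\deg c^*\Theta$.
\end{enumerate}

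For planar curves we also need the following result.

\begin{thm}[Rego \cite{Re}]\label{rego}
If $Y$ is planar, every torsion-free sheaf on $Y$ is the special fibre of a family over $k[[t]]$ with locally free generic fibre. In particular $\Ub_Y(r,d)$ is irreducible for all $r\geq1$ when $g\geq2$.
\end{thm}

\begin{lema}\label{can}
Let $M$ be $U_Y(r,d)$ or $SU_Y(r,L)$. For every $c:\PP^1\to M$ we have $\deg c^*T_M=2r\,\theta(c)$.
\end{lema}

\begin{proof}
The normal bundle of $SU_Y(r,L)$ in $U_Y(r,d)$ is trivial, so we may take $M=U_Y(r,d)$. If $\cF$ induces $c$, then $\deg c^*T_M=-\deg R\pi_*\sEnd\,\cF=\theta(\sEnd\,\cF)$.

For a vector bundle $\cE$ of rank $\rho$ on $Y\times\PP^1$, the quotient $\nu_*\nu^*\cE/\cE$ is filtered by $g-\tilde g$ sheaves of the form $\cE|_{\{y\}\times\PP^1}$. These all have the same degree, and it follows that $\theta(\cE)=\theta(\nu^*\cE)$. Riemann--Roch on $X\times\PP^1$ gives $\theta(\nu^*\cE)=c_2-\frac{\rho-1}{2\rho}c_1^2$. Now use $c_2(\sEnd\,\nu^*\cF)=2rc_2-(r-1)c_1^2$.
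\end{proof}

\section{Lines and rational curves of minimal degree}

\begin{defe}
A \emph{line centred at $x\in Y$} is a pair $F_-\subset F_+$ of sheaves of rank $r$ with $F_+/F_-\cong k(x)^{\oplus2}$. Its \emph{members} are the sheaves lying strictly between $F_-$ and $F_+$. It is a \emph{Hecke line} if $x$ is a smooth point. A \emph{line through $F$} is a line given by lattices $F_-\subsetneq F\subsetneq F_+$ in $F_K$. The set of these with centre $x$ is denoted by $\Lambda_x(F)$.
\end{defe}

The members of a line form a family $\cF$ over $\PP^1$, with exact sequences
\begin{equation}\label{line}
\begin{gathered}
0\to p^*F_-\to\cF\to k(x)\boxtimes\cO(-1)\to0,\\
0\to\cF\to p^*F_+\to k(x)\boxtimes\cO(1)\to0 .
\end{gathered}
\end{equation}
They give $\theta(\cF)=1$ and
\begin{equation}\label{push}
Rp_*\cF=F_-,\qquad Rp_*\cF(-1)=k(x)[-1],\qquad Rp_*\cF(-2)=F_+[-1].
\end{equation}
So a line through $F$ with stable members is determined by the pointed morphism $\PP^1\to\Ub^s$ which it defines. We identify it with that morphism, taken up to reparametrisation.

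If $x$ is smooth, $\Lambda_x(F)$ is the variety of flags in $F|_x$ consisting of a one-dimensional subspace inside a hyperplane. It has dimension $2r-3$. Over an open set $C\subset Y^{\sm}$ these varieties form a flag bundle $\Fl_C(F)\to C$, and we use the same notation for families.

If $x$ is singular, then $\mathfrak m_x$ is not invertible, so $\mathfrak m_x\cdot(\cO_x:\mathfrak m_x)=\mathfrak m_x$. For a vector bundle $F$, any $F_-\subset F\subset F_+$ with both quotients equal to $k(x)$ therefore satisfies $\mathfrak m_xF_+\subset F_-$. In this case $\Lambda_x(F)$ is a product of two projective spaces.

\begin{lema}\label{basic}
\begin{enumerate}
\item If one member of a line is $(1,1)$-stable, then all members are stable.
\item The members of a Hecke line agree away from its centre, and their top exterior powers agree on $Y^{\sm}$.
\item If all members of a line are vector bundles, it is a Hecke line.
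\item Let $z$ be a local parameter at a smooth point $x$. Let $N$ be an endomorphism of $F_x$ of rank one, with $N^2=0$ and $N|_x\neq0$. The lattices equal to $(1+uz^{-1}N)F$ at $x$ and to $F$ elsewhere, for $u\in k$, are members of one Hecke line through $F$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $F$ be the $(1,1)$-stable member and $G$ a subsheaf of another member. Then $G\cap F_-\subset F$ has colength at most one in $G$, so $e(G)\geq e(G\cap F_-)-r>0$.

(2) On $Y^{\sm}$ each member has top exterior power $(\det F_-)(x)$.

(3) The family $\cF$ is locally free, so $Rp_*\cF(-1)$ is a perfect complex. By \eqref{push}, $k(x)$ has finite projective dimension, and hence $x$ is a smooth point.

(4) Choose a basis of $F_x$ with $Nv_2=v_1$ and $Nv_i=0$ for $i\neq2$. At $x$, take $F_-=\langle v_1,zv_2,v_3,\dots,v_r\rangle$ and $F_+=\langle z^{-1}v_1,v_2,\dots,v_r\rangle$.
\end{proof}

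For vector bundles on a smooth curve, the next proposition and the formula \eqref{sun} are due to Sun \cite{Sun}.

\begin{prop}\label{min}
Let $c:\PP^1\to\Ub_Y(r,d)$ be a non-constant morphism through a $(1,1)$-stable sheaf $F$. Then $\theta(c)\geq1$, with equality if and only if $c$ is a line.
\end{prop}

\begin{proof}
Let $\cF$ induce $c$. Its restriction to $\Spec K\times\PP^1$ is $\bigoplus_{i=1}^m\cO(a_i)^{\oplus r_i}$ with $a_1>\dots>a_m$. Extend the Harder--Narasimhan filtration of this bundle to a filtration $0=\cG_0\subset\dots\subset\cG_m=\cF$ by saturated subsheaves. The quotients $\cQ_i=\cG_i/\cG_{i-1}$ are torsion-free, hence flat over $\PP^1$. So $\cG_i$ restricts to a subsheaf $G_i$ of $F$.

The sheaf $\cQ_i(-a_i-1)$ has no cohomology on the generic fibre of $p$. Its direct image under $p$ is torsion-free and therefore zero, and its first higher direct image has finite length $n_i$. Hence
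\[
\deg R\pi_*\cQ_i=\chi(\cQ_i(-1))=-n_i+a_i\,\chi(G_i/G_{i-1}).
\]
Since $\cF|_{\{x\}\times\PP^1}$ has degree $\sum r_ia_i$ for $x\in Y^{\sm}$, summation by parts gives
\begin{equation}\label{sun}
\theta(c)=\sum_{i=1}^m n_i+\sum_{i=1}^{m-1}(a_i-a_{i+1})\frac{e(G_i)}{r}.
\end{equation}
If $m>1$, this exceeds $1$. If $m=1$, it equals the integer $n_1$, which is positive because $\Theta$ is ample.

Suppose now that $m=n_1=1$, and twist so that $a_1=0$. Then $R^1p_*\cF(-1)=k(x)$ for some $x\in Y$. A non-zero section of $\cO(1)$ vanishing at $t$ gives an exact sequence
\[
0\to p_*\cF\to F_t\to k(x)\to R^1p_*\cF\to0 .
\]
If $R^1p_*\cF$ were non-zero, it would be $k(x)$, and the last arrow would define an injective linear map $H^0(\cO(1))\to\Hom(k(x),k(x))=k$. This is impossible. So $F_-=p_*\cF$ embeds in every $F_t$ with quotient $k(x)$.

The cokernel of $p^*F_-\to\cF$ is therefore a line bundle on $\{x\}\times\PP^1$. It has degree $-1$ since $\theta(\cF)=1$. Let $\Sigma$ be the subspace of $F_K/(F_-)_x$ killed by $\mathfrak m_x$. As every $F_t$ is torsion-free, this $\cO(-1)$ is a subbundle of $\Sigma\otimes\cO$. It is thus the tautological subbundle of a two-dimensional subspace of $\Sigma$, and that subspace defines $F_+$.
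\end{proof}

\begin{lema}\label{alg}
Let $B$ be a smooth variety and $P\to B$ a $\PP^1$-bundle with a section. Let $f:P\to\Ub^s$ be a morphism which is a line on each fibre, and which is induced along the section by a family $\cG$ over $B$. Then the centres of these lines form a morphism $B\to Y$. If they lie in an open set $C\subset Y^{\sm}$, the lines through the sheaves $G_b$ form a morphism $B\to\Fl_C(\cG)$.
\end{lema}

\begin{proof}
The obstruction to inducing $f$ by a family lies in $\Br(P)$. This group injects into $\Br(\PP^1_{k(B)})=\Br(k(B))$, and the obstruction vanishes on the section. So $f$ comes from a family $\cF$.

Working locally on $B$ and twisting, we may assume that $P=B\times\PP^1$, that $\cF$ restricts to $\cG$ on the section $B\times\{0\}$, and that $\cF$ has the form \eqref{line} on each fibre. Push forward to $Y\times B$. By \eqref{push} and base change, $\cF$, $\cF(-1)$ and $\cF(-2)$ each have a single non-zero direct image. It is flat over $B$, and we call it $\cG_-$, $\mathcal V$ and $\cG_+$ respectively. The equation of the section gives exact sequences
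\[
0\to\cG_-\to\cG\to\mathcal V\to0,\qquad 0\to\cG\to\cG_+\to\mathcal V\to0,
\]
which restrict at each $b$ to the given line through $G_b$. Since $\mathcal V$ is flat of length one over $B$, its support is the graph of a morphism $B\to Y$. When this lands in $C$, the two sequences define the required flag.
\end{proof}

\section{Deforming a sheaf at smooth points}

Here we make a sheaf as stable as possible without changing it at the singular points. We write $\fsl(F)$ for the sheaf of endomorphisms of $F$ whose trace on $F_K$ is zero.

\begin{defe}
Let $\cF$ be a family over a projective variety $T$. Choose distinct smooth points $x_1,\dots,x_m$ with local parameters $z_i$, and line bundles $\cL_i$ on $T$. Choose sections $N_i$ of $\sEnd\,\cF\otimes\cL_i$, defined near $\{x_i\}\times T$, of rank at most one and with $N_i^2=0$. Let $\tilde T$ be the total space of $\bigoplus\cL_i^{-1}$, with tautological sections $u_i$. The \emph{shear} with these data is the family over $\tilde T$ which equals $(1+u_iz_i^{-1}N_i)\cF$ near each $x_i$ and $\cF$ elsewhere. The $x_i$ are its \emph{centres}. The shear is \emph{complete} if, for every $t\in T$, the classes of the principal parts $z_i^{-1}N_i$ span $H^1(Y,\fsl(F_t))$.
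\end{defe}

When $T$ is a point we obtain a family $F_u$, $u\in\mathbb A^m$, with $F_0=F$. Its Kodaira--Spencer map sends $\partial/\partial u_i$ to the class of $z_i^{-1}N_i$, up to sign. If the shear is complete, these classes span $H^1(\fsl(F_u))$ for all $u$ near $0$. If moreover $F$ is a vector bundle, then near $0$ the shear is a smooth chart of the stack of bundles with determinant $\det F$.

\begin{lema}\label{exist}
Every family over a projective variety has a complete shear whose centres avoid a given finite set.
\end{lema}

\begin{proof}
Let $V\subset Y^{\sm}$ be a non-empty affine open set avoiding the finite set. Choose $\cL$ on $T$ such that $\cF\otimes\cL$ and $\cF^\vee\otimes\cL$ are globally generated on $V\times T$. For sections $v$ of the first and $\mu,\mu'$ of the second, put
\[
N=v\otimes\bigl(\mu(v)\mu'-\mu'(v)\mu\bigr).
\]
This section of $\sEnd\,\cF\otimes\cL^4$ has square zero. At any point of $V\times T$, the values of such sections include all nilpotent matrices of rank one, so they span $\fsl_r$.

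By Serre duality, a non-zero linear form on $H^1(\fsl(F_t))$ is a non-zero map $\phi:\fsl(F_t)\to\omega_Y$. Its value on the principal part $z^{-1}N$ at $x$ is the residue of $z^{-1}\phi(N)$. For all but finitely many $x\in V$, this is non-zero for some $N$. So we can reach completeness at any given $t$ by adding new centres.

Every closed subvariety of $T$ has a dense open subset over which the sheaves $\fsl(F_t)$ form a flat family, and there completeness is an open condition. Noetherian induction finishes the proof.
\end{proof}

\begin{lema}\label{chi}
Let $G$ and $Q$ be sheaves of ranks $s,q\geq1$. Then
\[
\chi(\sHom(G,Q))\leq s\chi(Q)-q\chi(G)-sq(\tilde g-1).
\]
\end{lema}

\begin{proof}
The right side is additive in exact sequences of torsion-free sheaves, in each variable. The left side is subadditive, because $\sHom$ is left exact and generically exact. So we may assume $s=q=1$.

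Put $H=\sHom(G,Q)$, and let $\tilde H=\cO_X\cdot H$ be the line bundle on $X$ which it generates. A general element of $H_y$ generates $\tilde H$ at all the points over $y$. Hence $H$ contains a line bundle $H_0$ with $\nu^*H_0=\tilde H$. The inclusion $H_0\otimes G\subset Q$ gives $\deg H_0\leq\chi(Q)-\chi(G)$. Finally, $\chi(H)\leq\chi(\tilde H)=\deg H_0+1-\tilde g$.
\end{proof}

\begin{prop}\label{codim}
Let $F_u$, $u\in\mathbb A^m$, be a complete shear of a sheaf $F$ of rank $r$. For an integer $e$, let $Z_e$ be the closed set of those $u$ for which $F_u$ has a subsheaf $G$ with $e(G)\leq e$.
\begin{enumerate}
\item If $\tilde g\geq1$, then $Z_e$ has codimension at least $(r-1)(\tilde g-1)-e$ near the origin.
\item If $Y$ is planar, $g\geq1$ and $F$ is a vector bundle, then $Z_e$ has codimension at least $(r-1)(g-1)-e$ near the origin.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be a neighbourhood of $0$ on which $T_uB\to H^1(\fsl(F_u))$ is surjective. Fix the rank $s$ of $G$ and a value $e(G)\leq e$; only finitely many values occur. Let $S\to B$ be the open part of the relative Quot scheme on which $Q=F_u/G$ is torsion-free. Its tangent spaces lie in exact sequences
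\[
0\to\Hom(G,Q)\to T_{(u,G)}S\to T_uB\to\Ext^1(G,Q).
\]
The last arrow is the composite
\[
T_uB\to H^1(\fsl(F_u))\to H^1(\sHom(G,Q))\subset\Ext^1(G,Q).
\]
The map $\fsl(F_u)\to\sHom(G,Q)$ is generically surjective, so it is surjective on $H^1$. Therefore
\begin{equation}\label{tangent}
\dim_{(u,G)}S\leq m+\chi(\sHom(G,Q)).
\end{equation}
By Lemma \ref{chi} this is at most $m+e-s(r-s)(\tilde g-1)$, which proves (1).

In case (2), we have $\chi(\sHom(G,Q))=e(G)-s(r-s)(g-1)$ when $Q$ is locally free. By \eqref{tangent} it suffices to show that such points are dense in $S$. Take any point of $S$, write $E=F_u$, and choose a deformation of $Q$ over $k[[t]]$ as in Theorem \ref{rego}. We lift the vector bundle $E$ and the surjection $E\to Q$ order by order.

At each step, lifts exist locally on $Y$ because $E$ is locally free. They are locally isomorphic because $\sEnd\,E\to\sHom(E,Q)$ is surjective. Their infinitesimal automorphisms form the sheaf $\sHom(E,G)$. Since $H^2$ vanishes on a curve, global lifts exist, and they form a torsor under $H^1(\sHom(E,G))$. The trace $\sHom(E,G)\to\cO_Y$ is non-zero, hence surjective on $H^1$. So we can choose the lifts to have constant determinant.

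The formal family is algebraic by Grothendieck's existence theorem. As $B$ is a smooth chart for bundles with this determinant, we get an arc in $S$ through the given point whose generic quotient is locally free.
\end{proof}

Maximal subbundles of general bundles on singular curves are also studied in \cite{De}.

\begin{coro}\label{dense}
Let $(Y,r)$ be admissible. Then $SU_Y(r,L)$, $U_Y(r,d)$ and $\Ub_Y(r,d)$ are non-empty, and the $(1,1)$-stable sheaves are dense in each. The bundles $E\in SU_Y(r,L)$ for which $E^\vee$ is not stable form a subset of codimension at least two.
\end{coro}

\begin{proof}
Apply Proposition \ref{codim} with $e=r$. It shows that every vector bundle deforms to a $(1,1)$-stable one with the same determinant. If $Y$ is not planar, it applies to every torsion-free sheaf. If $Y$ is planar, we use that $\Ub_Y(r,d)$ is irreducible. For the last statement, take $e=0$ and a complete shear of $E^\vee$.
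\end{proof}

\section{Degrees of line bundles on rational curves}

The result of this section replaces the computation of the Picard group, which is due to Dr\'ezet and Narasimhan \cite{DN} for smooth curves; see \cite{ABS} for nodal curves. It holds on all irreducible components at once. We compare curves by sliding them along chains of lines, a method familiar from \cite[IV.3]{Ko}.

\begin{prop}\label{num}
Suppose that $(r-1)(\tilde g-1)\geq2$, and let $H$ be a line bundle on $\Ub_Y(r,d)$. There is an integer $a$ such that $\deg c^*H=a\,\theta(c)$ for every $c:\PP^1\to\Ub_Y(r,d)$ which meets the stable locus.
\end{prop}

\begin{lema}\label{exchange}
Let $\kappa\supset k$ be a field. Let $E$ and $F$ be lattices on $Y_\kappa$ in the same vector space, which agree outside finitely many $k$-points and satisfy $\chi(E)=\chi(F)$. They are joined by a finite sequence of lattices between $E\cap F$ and $E+F$, in which consecutive terms have colength one in their sum. If $E/(E\cap F)$ and $F/(E\cap F)$ have the same length at each point, consecutive terms can be taken to be members of a line.
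\end{lema}

\begin{proof}
Suppose $E\neq F$. Choose $E\cap F\subset F_-\subset F$ and $E\cap F\subset E_1\subset E$ such that $F/F_-$ and $E_1/(E\cap F)$ have length one. Put $F_1=F_-+E_1$ and $F_+=F+E_1$. Then $F_+/F_-=F/F_-\oplus F_1/F_-$, and $E\cap F_1$ is strictly larger than $E\cap F$. Replace $F$ by $F_1$ and continue. Under the second hypothesis, choose the two modules of length one at the same point. Then $F_-\subset F_+$ is a line, and the hypothesis persists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{num}]
\emph{Step 1: extension to unstable families.} Let $\cF$ be any family of rank $r$ and degree $d$ over a smooth projective variety $T$. Choose a complete shear over $\tilde T$. By Proposition \ref{codim}(1), the non-stable locus has codimension at least two near the zero section $T\subset\tilde T$. So the pull-back of $H$ to the stable locus extends uniquely to a line bundle near the zero section. Let $H_T$ be its restriction to $T$.

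Two complete shears with disjoint centres are restrictions of one complete shear. By uniqueness of the extension, they give isomorphic bundles $H_T$. Any two complete shears can be compared with a third whose centres avoid both, so $H_T$ is well defined up to isomorphism.

The pull-back of a complete shear is complete. Hence $H_T$ is compatible with morphisms of smooth projective varieties. It is unchanged by twists of $\cF$. If all the $F_t$ are semistable, the classifying morphism is defined near the zero section, and $H_T$ is the pull-back of $H$. For $T=\PP^1$ we put $h(\cF)=\deg H_T$.

\emph{Step 2: $h$ takes the same value on all lines.} A family of lines over a smooth projective curve is a family of sheaves over a ruled surface, so $h$ is constant on it. The lines with a given $F_+$ are parametrised by the Grassmannian of rank two quotients of the sheaf $F_+$. This scheme is projective over $Y$. Its fibres are ordinary Grassmannians, and they are non-empty because $r\geq2$. So it is connected, and the value of $h$ on these lines is an integer $a(F_+)$ which does not depend on the centre.

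If $F_+$ varies in a family $\cF_+$ over a smooth projective curve $T$, a rank two quotient bundle of $\cF_+|_{\{x\}\times T}$, with $x\in Y^{\sm}$, defines a family of lines. So $a(F_+)$ is constant in such families. The subsheaves of colength one of a given sheaf form a connected projective scheme. By the first part of Lemma \ref{exchange}, $a=a(F_+)$ is therefore independent of $F_+$.

Put $h_0=h-a\theta$. It vanishes on lines, and we must show that $h_0(\cF)=0$ for every family $\cF$ over $\PP^1$.

\emph{Step 3: reduction to split families.} After a twist, the restriction of $\cF$ to $\Spec K\times\PP^1$ is $\bigoplus_{i=1}^r\cO(b_i)$ with all $b_i\geq0$. For Cartier divisors $D_1,\dots,D_r$ on $Y$, consider
\[
\cE=\bigoplus_i\cO_Y(D_i)\boxtimes\cO(b_i).
\]
The chosen splitting identifies $\cE$ with $\cF$ over a dense open subset of $Y$. Over $\kappa=k(\PP^1)$ we obtain lattices $E$ and $F$ which agree outside finitely many $k$-points. Every point of $Y$ supports a Cartier divisor of degree one, not necessarily effective. So we can choose $D_1$ such that $E/(E\cap F)$ and $F/(E\cap F)$ have the same length at each point. By Lemma \ref{exchange}, $E$ and $F$ are then joined by a chain of lines over $\kappa$.

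All the lattices in the chain lie between $F(-D)$ and $F(D)$ for some effective Cartier divisor $D$ on $Y$. Each extends uniquely to a subsheaf of $\cF(D)$ with quotient flat over $\PP^1$, and this subsheaf is a family. The extensions of $E$ and $F$ are $\cE$ and $\cF$.

A line $F_-\subset F_+$ of the chain, centred at $x$, extends to $\cF_-\subset\cF_+$. The quotient $\cF_+/\cF_-$ is a rank two vector bundle on $\{x\}\times\PP^1$. Its projectivization is a ruled surface carrying a family of sheaves. The fibres of this surface are lines, and two consecutive terms of the chain are sections. Two sections differ numerically by a multiple of the fibre, on which $h_0$ vanishes. Thus $h_0(\cF)=h_0(\cE)$.

\emph{Step 4: averaging.} The family $\cE$ is pulled back from the family $\bigoplus\cO_Y(D_i)\boxtimes\mathrm{pr}_i^*\cO(1)$ over $(\PP^1)^r$, by a morphism of multidegree $(b_1,\dots,b_r)$. Hence $h_0(\cE)=\sum w_ib_i$, where the $w_i$ depend only on $D_1,\dots,D_r$. If all $b_i$ equal $1$ we get a twist of a constant family, so $\sum w_i=0$.

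The condition on lengths in Step 3 involves only the sum of the $D_i$. We may therefore pair the $D_i$ with the $b_i$ in any order. This gives $h_0(\cF)=\sum_i w_ib_{\tau(i)}$ for every permutation $\tau$. The average over $\tau$ is $\frac1r(\sum w_i)(\sum b_i)=0$.
\end{proof}

\section{Reconstruction of the curve from Hecke lines}\label{sec:rec}

Let $Y$ and $Y'$ have positive arithmetic genus. Let $M$ be one of $SU_Y(r,L)$, $U_Y(r,d)$, $\Ub_Y(r,d)$, let $M'$ be such a space for $Y'$, and let $\Phi:M\to M'$ be an isomorphism. Throughout this section we assume that there are non-empty open sets $W\subset M$, $C\subset Y^{\sm}$ and $C'\subset Y'^{\,\sm}$ such that the following hold for every $F\in W$.
\begin{itemize}
\item[(H1)] Both $F$ and $\Phi(F)$ are $(1,1)$-stable.
\item[(H2)] Composition with $\Phi$ is a bijection from the lines through $F$ centred in $C$ to the lines through $\Phi(F)$ centred in $C'$.
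\end{itemize}
These assumptions are symmetric in $\Phi$ and $\Phi^{-1}$.

\subsection{The isomorphism of flag bundles}\label{flag}
Fix $F\in W$ and a sheaf $F'$ representing $\Phi(F)$. By Lemma \ref{alg}, applied to $\Phi$ and to $\Phi^{-1}$, the bijection in (H2) is an isomorphism
\[
\Psi_F:\Fl_C(F)\to\Fl_{C'}(F').
\]
Comparing dimensions gives $r=r'$. Neither $C$ nor $C'$ contains a complete rational curve, so $\Psi_F$ covers an isomorphism $\sigma:C\to C'$. We use $\sigma$ to identify $C'$ with $C$, $K'$ with $K$ and $X'$ with $X$.

For $r=2$ the flag bundle is the projective bundle of $F|_C$. For $r\geq3$ it has exactly two extremal contractions over $C$, onto the projective bundles of $F|_C$ and of its dual. Hence $\Psi_F$ is induced by a $K$-linear isomorphism
\[
\alpha:F^\epsilon_K\to F'_K,\qquad F^\epsilon=F\ \text{ or }\ F^\epsilon=F^\vee,
\]
and at each point of $C$ the lattices $\alpha(F^\epsilon)$ and $F'$ differ by a scalar. The generic fibre of $\Psi_F$ is equivariant for the isomorphism
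\[
\psi:GL(F_K)\to GL(F'_K),\qquad \psi(h)=\alpha h\alpha^{-1}\ \text{ or }\ \psi(h)=\alpha(h^{t})^{-1}\alpha^{-1}.
\]
Call $N\in\operatorname{End}(F_K)$ \emph{elementary} if it has rank one and square zero. For such $N$ we have $\psi(1+N)=1+N'$, where $N'=\alpha N\alpha^{-1}$ or $N'=-\alpha N^t\alpha^{-1}$. The map $N\mapsto N'$ commutes with multiplication by elements of $K$.

\begin{lema}\label{const}
Let $(F_t)_{t\in\PP^1}$ be a line through $F$ centred at $x\in C$, and let $(F'_t)$ be its image, with $\Phi(F_t)\cong F'_t$. Regard these sheaves as lattices in $F_K$ and $F'_K$. If $F_t\in W$, then $\Psi_{F_t}$ and $\Psi_F$ agree on the generic fibre.
\end{lema}

\begin{proof}
Let $\cF$ and $\cF'$ be the two families over $\PP^1$. Let $I\subset\Fl_C(\cF)$ be the open set of lines which have a member in $W$, and define $I'\subset\Fl_{C'}(\cF')$ using $\Phi(W)$. Apply (H2) at such a member. By Lemma \ref{alg}, $\Phi$ induces an isomorphism $\Psi:I\to I'$ over $\PP^1$.

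Away from $x$, the bundle $\Fl_C(\cF)$ is the product $\PP^1\times\Fl_{C\setminus x}(F)$. The set $I$ contains the whole fibre over $t$ whenever $F_t\in W$, hence for all but finitely many $t$. It also meets each remaining fibre, because the given line passes through $F_t$ and has the member $F\in W$. The fibres are irreducible. So for general $\lambda\in\Fl_{C\setminus x}(F)$, the complete curve $\Gamma=\PP^1\times\{\lambda\}$ lies in $I$.

The centres of the lines in $\Psi(\Gamma)$ give a morphism $\PP^1\to C'$, which is constant. Its value is the centre $y'$ of $\Psi_F(\lambda)$, and this differs from the centre $\sigma(x)$ of $\cF'$. Thus $\Psi(\Gamma)$ lies in $\PP^1\times\Fl_{C'\setminus\sigma(x)}(F')$, where it is the graph of a morphism $f:\PP^1\to\Lambda_{y'}(F')$. The normal bundle of $\Gamma$ is trivial, hence so is that of $\Psi(\Gamma)$. The anticanonical bundle of the flag variety $\Lambda_{y'}(F')$ is ample, so $f$ is constant. This says that $\Psi_{F_t}(\lambda)=\Psi_F(\lambda)$.
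\end{proof}

Starting from $(F,F')$, we may replace $F$ by a member $F_t\in W$ of a line through it centred in $C$, replace $F'$ by the corresponding $F'_t$, and repeat. We call a pair of lattices $(F_1,F_1')$ obtained in this way \emph{linked} to $(F,F')$. For a linked pair, $\Phi(F_1)\cong F_1'$, and Lemma \ref{const} shows that $\Psi_{F_1}=\Psi_F$ on the generic fibre. By Lemma \ref{basic}(2), $F_1'$ agrees with $F'$ outside $C'$ and has the same top exterior power on $C'$. The same holds for $F_1$ and $F$.

Let $R\subset K$ be the semilocal ring of $Y$ at the finite set $Y\setminus C$, and let $R'\subset K$ be that of $Y'$ at $Y'\setminus C'$. Both have as normalization the semilocal ring $\tilde R$ of $X$ at $X\setminus C$. If these sets are empty, all three rings are $K$. We write $F_R$ and $F'_{R'}$ for the localizations.

\begin{lema}\label{loop}
An elementary endomorphism $N$ preserves $F_R$ if and only if $N'$ preserves $F'_{R'}$.
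\end{lema}

\begin{proof}
We may assume $C\neq Y$. By symmetry it suffices to prove one implication, so let $N$ preserve $F_R$.

Suppose first that $N$, as a rational section of $\sEnd\,F$, has only simple poles $x_1,\dots,x_m\in C$. For $u\in k^*$ put $h=1+uN$. Let $F^{(j)}$ be the lattice equal to $hF$ at $x_1,\dots,x_j$ and to $F$ elsewhere. Then $F^{(0)}=F$ and $F^{(m)}=hF$. By Lemma \ref{basic}(4), $F^{(j-1)}$ and $F^{(j)}$ lie on a line centred at $x_j$. All these lattices specialize to $F$ at $u=0$, so they lie in $W$ for general $u$. For such $u$ we obtain a linked pair $(hF,F_1')$.

This chain of lines is closed in $M$, because $hF\cong F$. Therefore $F_1'\cong F'$, that is, $F_1'=h'F'$ for some $h'\in GL(F'_K)$. The isomorphism of flag bundles depends only on the point of the moduli space, so $\Psi_{hF}\circ h=h'\circ\Psi_F$. Since $\Psi_{hF}=\Psi_F$ on the generic fibre, $h'$ and $\psi(h)$ act in the same way on the flags of $F'_K$. Hence
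\[
h'=f\cdot(1+uN')\qquad\text{for some } f\in K^*.
\]
Now $\det h'=f^r$ is a unit on $C$, where $F'$ and $F_1'$ have the same top exterior power. It is also a unit of $\tilde R$, because $h'$ is an automorphism of $F'_{R'}$. So $f$ has no zeros or poles on $X$ and is constant. It follows that $1+uN'$ preserves $F'_{R'}$, and therefore so does $N'$.

In general, let $\mathfrak j$ be the Jacobson radical of $\tilde R$. Choose $n\geq1$ so large that $\mathfrak j^nN$ preserves $F_R$ and $\mathfrak j^nN'$ preserves $F'_{R'}$. Let $P$ be the polar divisor of $N$ on $C$, and let $D$ be a reduced divisor of large degree in $C\setminus P$. By Riemann--Roch there is $\varphi\in H^0(X,\cO_X(D-P))$ with $\varphi\equiv1\pmod{\mathfrak j^n}$. Then $\varphi N$ preserves $F_R$ and has only simple poles. By the first case, $\varphi N'$ preserves $F'_{R'}$. Hence so does $N'=\varphi N'-(\varphi-1)N'$.
\end{proof}

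\begin{prop}\label{rec}
Let $F\in W$ be a vector bundle. Then $r=r'$, and $\sigma$ extends to a birational morphism $\sigma:Y\to Y'$. There is a torsion-free sheaf $\cA$ of rank one on $Y$ such that
\[
\Phi(E)\cong\sigma_*(E^\epsilon\otimes\cA)
\]
for all $E$ in a neighbourhood of $F$ in $SU_Y(r,\det F)$. If $\Phi(F)$ is a vector bundle, then $\sigma$ is an isomorphism and $\cA$ is a line bundle.
\end{prop}

\begin{proof}
Choose a basis of the free $R$-module $F_R$, with matrix units $e_{ij}$. Let $v'_1,\dots,v'_r$ be the image under $\alpha$ of this basis or of its dual, and let $e'_{ij}$ be the corresponding matrix units. For $i\neq j$ and $f\in K^*$, the map $N\mapsto N'$ sends $fe_{ij}$ to $fe'_{ij}$ or to $-fe'_{ji}$. By Lemma \ref{loop},
\begin{equation}\label{ring}
R=\{f\in K\mid fe'_{ij}\text{ preserves }F'_{R'}\}\qquad\text{for all }i\neq j .
\end{equation}
In particular the $e'_{ij}$ preserve $F'_{R'}$, and so do the products $e'_{ii}=e'_{ij}e'_{ji}$. Hence $F'_{R'}=\bigoplus\mathfrak a\,v'_i$ for a fractional ideal $\mathfrak a$ of $R'$. Now \eqref{ring} reads
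\[
R=(\mathfrak a:\mathfrak a)\supset R' .
\]
So $\sigma$ extends to a morphism $Y\to Y'$. If $F'$ is a vector bundle, then $\mathfrak a$ is invertible and $R=R'$, so $\sigma$ is an isomorphism.

The $R$-module $\mathfrak a$ and the scalars relating $\alpha(F^\epsilon)$ to $F'$ at the points of $C$ define a lattice $\cA\subset K$ on $Y$ with $F'=\cA\cdot\alpha(F^\epsilon)$. Every linked pair $(F_1,F_1')$ satisfies the same relation. Outside $C$ nothing has changed. At a point of $C$, the lattices $F_1'$ and $\alpha(F_1^\epsilon)$ differ by a scalar, because $\alpha$ also induces $\Psi_{F_1}$. The valuation of this scalar is determined by the top exterior powers, which have not changed.

Finally, take a complete shear $F_u$ of $F$ with centres in $C$, and discard the centres at which $N_i$ vanishes. For $u$ in a neighbourhood of $0$, all the sheaves $F_{(u_1,\dots,u_j,0,\dots,0)}$ lie in $W$. By Lemma \ref{basic}(4), $F_u$ then belongs to a linked pair. These $F_u$ fill a neighbourhood of $F$ in $SU_Y(r,\det F)$.
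\end{proof}

\section{Torelli type theorems}

\subsection{Vector bundles}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Phi:M\to M'$ be the given isomorphism. By Corollary \ref{dense}, the open set $W$ defined by (H1) is non-empty. Let $F\in W$. By Lemma \ref{can}, Lemma \ref{basic} and Proposition \ref{min}, the least anticanonical degree of a non-constant morphism $\PP^1\to M$ through $F$ is $2r$, and it is attained exactly by the Hecke lines. The same holds at $\Phi(F)$, with $2r'$. So (H2) holds with $C=Y^{\sm}$ and $C'=Y'^{\,\sm}$, and Proposition \ref{rec} proves (1).

In case (2), the proposition gives $\Phi(E)\cong\sigma_*(E^\epsilon\otimes\cA)$ on a dense open set. By separatedness this holds on the whole open set $M_0$ where $E^\epsilon$ is stable. The complement of $M_0$ has codimension at least two, by Corollary \ref{dense}.

\'Etale locally on $M$, the two sides are families $\cG_1$ and $\cG_2$ of vector bundles on $Y'$. The sheaf $\pi_*\sHom(\cG_1,\cG_2)$ is reflexive of rank one on a smooth variety, hence invertible. A local generator is a map $\cG_1\to\cG_2$ which is an isomorphism over $M_0$. The zero locus of its determinant is empty or of pure codimension one, so it is empty. Thus the formula holds for all $E$.
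\end{proof}

\subsection{Torsion-free sheaves}
For planar curves we need one more lemma.

\begin{lema}\label{sing}
Let $Y$ be planar with $g\geq3$. A stable sheaf which is not locally free is a singular point of $\Ub_Y(r,d)$. The strictly semistable locus has codimension at least two.
\end{lema}

\begin{proof}
By Theorem \ref{rego} and Proposition \ref{codim}(2), the moduli spaces of rank $s\geq1$ are irreducible of dimension $s^2(g-1)+1$. The strictly semistable locus is covered by products of such spaces of ranks $s$ and $r-s$. The image of such a product has codimension at least $2s(r-s)(g-1)-1\geq2$.

Let $F$ be stable and not locally free. Choose a family $\cF$ on $S=Y\times\Spec k[[t]]$ as in Theorem \ref{rego}. Multiplication by $t$ gives an exact sequence
\[
0\to\Ext^1_S(\cF,\cF)/t\to\Ext^1_Y(F,F)\to\Ext^2_S(\cF,\cF)\xrightarrow{\ t\ }\Ext^2_S(\cF,\cF).
\]
The generic fibre of $\cF$ is a stable vector bundle, so the first term has dimension at least $r^2(g-1)+1$. The sheaf $\cF$ is locally free outside finitely many closed points. Hence $\Ext^2_S(\cF,\cF)=H^0(S,\sExt^2(\cF,\cF))$ has finite length, and it suffices to show that it is non-zero.

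At some point, the stalk of $\cF$ is a non-free maximal Cohen--Macaulay module over a hypersurface ring. Let $P\neq0$ be what remains after its free summands are removed. By \cite[Theorem 6.1]{Ei}, the minimal free resolution of $P$ is periodic of period two. The identification of its second syzygy with $P$ gives a class in $\Ext^2(P,P)$, which is non-zero by minimality. So $\dim\Ext^1_Y(F,F)>\dim\Ub_Y(r,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Tensoring by a line bundle, and the duality $F\mapsto\sHom(F,\omega_Y)$, preserve families and semistability. The first changes $d$ by any multiple of $r$, and the second changes the sign of $\chi(F)$. This proves that the conditions are sufficient.

Conversely, let $\Phi:\Ub\to\Ub'$ be an isomorphism. Write $U$ and $U'$ for the open sets of stable vector bundles.

\emph{Case 1: both curves are planar.} Both moduli spaces are irreducible. Let $W\subset U\cap\Phi^{-1}(U')$ be the non-empty open set defined by (H1). By Lemma \ref{sing}, the complement of $\Phi^{-1}(U')$ in $U$ has codimension at least two. A general Hecke line avoids it. Indeed, the stack of pointed Hecke lines of vector bundles is smooth over the stack of bundles, and it is a $\PP^1$-bundle over the irreducible stack of such lines.

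For a general Hecke line $\ell$, Lemma \ref{can} and Proposition \ref{min} now give $2r=2r'\theta(\Phi\circ\ell)\geq2r'$. By symmetry $r=r'$ and $\theta(\Phi\circ\ell)=1$. The Hecke lines through points of $W$ form a connected family, so the last equality holds for all of them. Their images are therefore lines, with stable members. These images lie in the smooth locus of $\Ub'$, hence in $U'$ by Lemma \ref{sing}. By Lemma \ref{basic}(3) they are Hecke lines.

The same applies to $\Phi^{-1}$. So (H2) holds with $C=Y^{\sm}$ and $C'=Y'^{\,\sm}$, and Proposition \ref{rec} gives an isomorphism $\sigma:Y\to Y'$.

\emph{Case 2: $(r-1)(\tilde g-1)>r$.} Up to exchanging the two curves, this holds whenever one of them is not planar. It implies $\tilde g\geq3$.

Let $W\subset U$ be the open set defined by (H1). If $Y'$ is planar, we also require $\Phi(W)\subset U'$. By Corollary \ref{dense} and Theorem \ref{rego}, $W$ is non-empty. Apply Proposition \ref{num} to a multiple of $\Phi^*\Theta'$. It gives a rational number $a>0$ with $\theta(\Phi\circ c)=a\,\theta(c)$ for every rational curve $c$ through a point $F\in W$. By Proposition \ref{min}, the least positive degree is $1$ both at $F$ and at $F'=\Phi(F)$. Hence $a=1$, and $\Phi$ is a bijection from all lines through $F$ to all lines through $F'$.

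We next locate the centres. For a line $\ell$ through $F$, let $\tau(\ell)\in Y'$ be the centre of $\Phi\circ\ell$. For a line $\ell'$ through $F'$, let $\tau'(\ell')\in Y$ be the centre of $\Phi^{-1}\circ\ell'$. The image of $\tau$ contains $Y'^{\,\sm}$, and that of $\tau'$ contains $Y^{\sm}$. By Lemma \ref{alg}, $\tau$ is a morphism on $\Fl_{Y^{\sm}}(F)$ and on each $\Lambda_x(F)$. Likewise $\tau'$ is a morphism on $\Fl_{Y'^{\,\sm}}(F')$, and on every $\Lambda_{x'}(F')$ if $F'$ is a vector bundle.

Recall that $\Lambda_x(F)$ is a smooth rational variety if $x$ is smooth or $F$ is a vector bundle. Any morphism from such a variety to a curve of positive geometric genus is constant. So $\tau'$ induces a morphism $\sigma'_F:Y'^{\,\sm}\to Y$. If $Y'$ is planar, then $F'$ is a vector bundle, and $\tau'$ takes only finitely many values on lines with singular centre. Then $\sigma'_F$ is dominant and $\tilde g'\geq\tilde g\geq3$. If $Y'$ is not planar, $\tilde g'\geq3$ by admissibility.

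In both cases $\tau$ is constant on every $\Lambda_x(F)$, so it induces a dominant morphism $\sigma_F:Y^{\sm}\to Y'$. By construction $\sigma'_F\circ\sigma_F$ is the identity where it is defined. Hence $\sigma_F$ and $\sigma'_F$ come from mutually inverse isomorphisms between $X$ and $X'$.

There are only finitely many isomorphisms $X\to X'$. So we can choose non-empty open sets $C\subset Y^{\sm}$ and $C'\subset Y'^{\,\sm}$ such that each of them maps $C$ onto $C'$. Then (H2) holds for every $F\in W$. Proposition \ref{rec} gives $r=r'$ and a birational morphism $\sigma:Y\to Y'$. In particular $g\leq g'$, with equality only if $\sigma$ is an isomorphism.

Since $r'=r$ and $\tilde g'=\tilde g$, the hypothesis of Case 2 also holds for $Y'$. Applying the argument to $\Phi^{-1}$ gives $g'\leq g$. So $\sigma$ is an isomorphism.

\emph{The degree.} In both cases $\Phi(F)\cong\sigma_*(F^\epsilon\otimes\cA)$ for some vector bundle $F$ of degree $d$. Thus $\chi(\Phi(F))=\pm d+r\chi(\cA)$, and $d'\equiv\pm d\pmod r$.
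\end{proof}

We close by showing that large arithmetic genus is not enough for Theorem \ref{B}.

\begin{exam}\label{ex}
Let $n\geq4$. Let $Y$ be obtained from $\PP^1$ by identifying $n$ distinct points $p_1,\dots,p_n$ to one point with independent tangent directions. Thus the functions on $Y$ are those which take the same value at all the $p_i$, and $g=n-1$. A vector bundle $E$ of rank two and degree zero on $Y$ consists of a bundle $V$ of degree zero on $\PP^1$, together with isomorphisms of the fibres $V|_{p_i}$ with one vector space.

The saturated subsheaves of rank one are the sheaves $G=E\cap\nu_*J$, where $J\subset V$ is a line subbundle. Put $\delta=1$ if the $n$ subspaces $J|_{p_i}$ coincide under the identifications, and $\delta=0$ otherwise. Then $\chi(G)=\deg J+1-n+\delta$ and $\chi(E)=4-2n$, so
\[
e(G)=2(1-\deg J-\delta).
\]
Hence $E$ is stable if and only if $V$ is trivial and the $n-1$ matrices comparing the identifications have no common eigenvector.

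It follows that $U_Y(2,0)$ and $SU_Y(2,\cO_Y)$ are the varieties of conjugacy classes of irreducible representations of the free group on $n-1$ generators, in $GL_2$ and in $SL_2$ respectively. They do not depend on the points $p_i$, whereas the curves $Y$ depend on $n-3$ moduli.
\end{exam}

\end{document}
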